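\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\HH}{\mathbf{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\title{Smoothness along semiorthogonal decompositions\\
and sharp bounds for Hochschild dimension}
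\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han proved that in a recollement of derived categories of algebras the middle
algebra has finite Hochschild dimension if and only if the outer algebras do.
We prove this for every semiorthogonal decomposition of unbounded derived
categories of algebras in which two distinguished complexes have bounded
cohomology. No compactness is assumed. We obtain explicit inequalities between
the three Hochschild dimensions and show that, for recollements, they are sharp.
An example shows that the theorem is false without the boundedness hypothesis.
\end{abstract}

\section{Introduction}

Let $k$ be a field. Algebras are nonzero unital $k$-algebras of arbitrary
dimension, and functors are $k$-linear. We write $D(A)$ for the unbounded derived
category of right $A$-modules and $\gl A$ for the right global dimension.
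The \emph{Hochschild dimension} $\hd A$ is the projective dimension of $A$ over
$A^e=A^{\op}\otimes_kA$. As in \cite{Han}, $A$ is \emph{smooth} if $\hd A<\infty$.

\subsection*{Known results}

Suppose that $D(A)$ has a recollement by $D(B)$ and $D(C)$, with the usual functors
$i_*\colon D(B)\to D(A)$ and $j_!\colon D(C)\to D(A)$. Angeleri H\"ugel, Koenig, Liu
and Yang \cite[Theorem I]{AKLY} proved that $\gl A$ is finite if and only if $\gl B$
and $\gl C$ are. Han \cite[Theorem 3]{Han} proved:
\begin{center}
\emph{$A$ is smooth if and only if $B$ and $C$ are smooth.}
\end{center}
His proof constructs recollements of tensor product algebras and of opposite
algebras, and gives no numerical bound.

For global dimension, inequalities were given by Chen and Xi \cite{CX} and, for
finite-dimensional algebras, by Qin \cite{Qin}. Chen, Chen and Zhang \cite{CCZ}
and X.~Yang \cite{Yang} recently extended such inequalities to recollements of more
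general triangulated categories. The error terms include quantities, such as the
projective dimension of $i_*B$, which can be infinite in a recollement.
These results require a full recollement of the large categories. Semiorthogonal
decompositions of \emph{perfect} categories, as in \cite{CX,LS}, induce full
recollements of the unbounded ones, so they do not enlarge this setting.

\subsection*{New results}

A \emph{semiorthogonal decomposition of $D(A)$ with factors $B,C$} consists of fully
faithful triangle functors
\[
i_*\colon D(B)\to D(A),\qquad j_!\colon D(C)\to D(A)
\]
such that $\Hom(j_!u,i_*v)=0$ for all $u,v$, and every $M\in D(A)$ lies in a triangle
$j_!u\to M\to i_*v\to$. Then $i_*$ has a left adjoint $i^*$ and $j_!$ has a right
adjoint $j^*$. The other two functors of a recollement, $i^!$ and $j_*$, need not exist.

For a complex $M$, let $\sup M$ and $\inf M$ be the supremum and infimum of the
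degrees of its nonzero cohomology, and put $\amp M=\sup M-\inf M$. Set
\[
x=\amp(j_!C),\qquad y=\amp(i^*A).
\]
We call the decomposition \emph{bounded} if $x$ and $y$ are finite. In a recollement
$j_!C$ and $i^*A$ are perfect, so every recollement gives a bounded decomposition.

\begin{mainthm}\label{A}
Suppose that $D(A)$ has a bounded semiorthogonal decomposition with factors $B,C$.
Then $A$ is smooth if and only if $B$ and $C$ are smooth. More precisely:
\begin{enumerate}
\item[\rm(1)] $\hd A\le 3(\hd B+\hd C+1)+2(x+y)$.
\item[\rm(2)] If $\hd A\le a$ for an integer $a\ge1$, then
\[
\hd B\le 3a+x+y-1,\qquad \hd C\le 5a+2x+y.
\]
If the decomposition comes from a recollement, then $\hd C\le 3a+x+y-1$.
\item[\rm(3)] Inequality {\rm(1)} also holds with $\gl$ in place of $\hd$. If
$\gl A\le a$ with $a\ge1$, then $\gl B$ and $\gl C$ are at most $3a+x+y-1$.
\end{enumerate}
\end{mainthm}

Thus Han's hypothesis is weakened and his conclusion is made quantitative.
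To our knowledge the bounds on Hochschild dimension are new even for recollements.
In that case all three are optimal.

\begin{mainthm}\label{B}
Over every field there are recollements of finite-dimensional algebras with the
following invariants.
\begin{enumerate}
\item[\rm(1)] Prescribed $b=\hd B$, $c=\hd C$, $x$ and $y$, and
$\hd A=3(b+c+1)+2(x+y)$. Here $b,c,x,y\ge0$ are arbitrary, subject to $y=0$ if $b=0$
and $x=0$ if $c=0$.
\item[\rm(2)] Prescribed $a=\hd A\ge2$ and $x,y\ge0$, and $\hd C=3a+x+y-1$.
The same holds with $\hd B$ in place of $\hd C$.
\end{enumerate}
In these examples $\hd=\gl$.
\end{mainthm}

The next theorem shows that our hypothesis is strictly weaker than Han's and
cannot be omitted.

\begin{mainthm}\label{C}
Let $\Sigma$ be the algebra of eventually constant sequences in $k$. Then
$\hd\Sigma\le1$, and there are semiorthogonal decompositions with factors
$B=C=\Sigma$ of each of the following kinds:
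\begin{enumerate}
\item[\rm(1)] a bounded one which is neither the upper nor the lower half of a recollement;
\item[\rm(2)] one in which $\gl A=\hd A=\infty$.
\end{enumerate}
\end{mainthm}

Along the way we extend Han's results on tensor products and on Hochschild cohomology
\cite[Theorems 1 and 4]{Han} to all semiorthogonal decompositions, bounded or not
(Proposition~\ref{coeff} and Corollary~\ref{cohom}). We leave open whether
$5a+2x+y$ can be lowered, and whether boundedness is needed for the implication
from $A$ to $B$ and $C$.

Han's passage to opposite algebras dualizes compact objects, so it is not available
here. We replace it by a filtration of the diagonal bimodule with \emph{three}
factors (Lemma~\ref{three}). The third factor vanishes for a recollement. It is
an algebra of endomorphisms modulo compact ones, like the Calkin algebras in
\cite{Ef}. We combine the filtration with an argument in the style of Kelly's ghost
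lemma \cite{Kelly}.

\subsection*{Conventions}

Tensor products are derived. We write $D(R,S)=D(R^{\op}\otimes_kS)$ and
$\HH(R,M)=\RHom_{R^e}(R,M)$, and $\Hom^*$ denotes morphisms of all degrees.
The symbols $\tau$ and $\sigma$ denote canonical and stupid truncations.
We write $\thick$ and $\Loc$ for generated thick and localizing subcategories.

We use standard facts on dimensions of complexes \cite{AF}. Let $M$ be bounded
above. Then $\pd M\le n$ means that $\Hom(M,N[m])=0$ for all modules $N$ and all $m>n$.
Equivalently, $M$ is isomorphic to a bounded complex of projectives in degrees
$\ge-n$. Similarly, $\fd M\le n$ means that $N\otimes M\in D^{\ge-n}$ for all modules
$N$. When these dimensions are finite,
\[
\sup\RHom(M,N)\le\pd M+\sup N,\qquad \inf(N\otimes M)\ge\inf N-\fd M.
\]
If $M$ is bounded, then $\pd M\le d-\inf M$, where $d$ is the global dimension on
the side of $M$. The same bound holds for $\fd M$ with the global dimension on either
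side. Both global dimensions of $R$ are at most $\hd R$ \cite[IX.7.6]{CE}.
Finally, for $Z,N\in D(R,S)$, adjunction gives
\begin{equation}\label{adj}
\HH(R,\RHom_S(Z,N))\cong\RHom_{R^{\op}\otimes_k S}(Z,N)\cong\HH(S,\RHom_{R^{\op}}(Z,N)).
\end{equation}

\section{The structure of a semiorthogonal decomposition}

In this section the decomposition need not be bounded. Let $\U$ and $\V$ be the
essential images of $j_!$ and $i_*$, so that $\U={}^\perp\V$ and $\V=\U^\perp$.
Put $\Gamma=j_!j^*$ and $\Lambda=i_*i^*$. The subcategory $\U$ is closed under
coproducts. The category $\V$ has its own coproducts, given by $\Lambda(\bigoplus v_s)$.
The first lemma is the analogue of \cite[Proposition 3]{Han}.

\begin{lemma}\label{standard}
There are $X\in D(C,A)$ and $Y\in D(A,B)$ with $H^*X\cong H^*(j_!C)$ and
$H^*Y\cong H^*(i^*A)$ such that $-\otimes_CX$ and $\RHom_B(Y,-)$ are fully faithful,
with images $\U$ and $\V$ respectively.
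\end{lemma}

\begin{proof}
Let $Z$ be a K-projective complex of $A$-modules such that $\Hom^*(Z,Z)$ is an
algebra $S$ in degree $0$. The dg algebra $S'=\tau^{\le0}\Hom^\bullet_A(Z,Z)$ maps
quasi-isomorphically onto $S$, so $S\otimes_{S'}Z$ lifts $Z$ to $D(S,A)$.
Lift $X=j_!C$ and $Z=i_*B$ in this way, and choose K-projective bimodule
representatives. Since $k$ is a field, these are K-projective on each side.

The objects $X$ and $Z$ are compact generators of the categories $\U$ and $\V$.
Hence the functors $-\otimes_CX\colon D(C)\to\U$ and $\RHom_A(Z,-)\colon\V\to D(B)$
preserve the coproducts of these categories. Each takes a compact generator to a
compact generator and is bijective on its graded endomorphisms. By the usual
d\'evissage \cite[4.2]{Ke}, both are equivalences.

The functor $\Lambda$ is induced by the dg functor
$\widetilde\Lambda M=\cone(\Hom_A^\bullet(X,M)\otimes_CX\to M)$.
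Put $G=\Hom^\bullet_A(Z,\widetilde\Lambda(-))$ and $Y=G(A)$, a complex of
$A$-$B$-bimodules. On derived categories, $G$ is left adjoint to the composite
$D(B)\simeq\V\subset D(A)$, so it preserves coproducts. As $G$ is a dg functor, there
is a natural map $M\otimes_AY\to G(M)$. It is invertible for $M=A$, hence for all $M$.
Thus $\RHom_B(Y,-)$ is the composite $D(B)\simeq\V\subset D(A)$. Finally,
$H^nY=\Hom(i_*B,i_*i^*A[n])=H^n(i^*A)$.
\end{proof}

From now on we fix K-projective bimodule complexes $X,Y$ and take
\[
j_!=-\otimes_CX,\quad j^*=\RHom_A(X,-),\quad i^*=-\otimes_AY,\quad i_*=\RHom_B(Y,-).
\]
This changes none of $\U,\V,x,y$. Note that $X\otimes_AY=i^*j_!C=0$.

\begin{proposition}\label{coeff}
For every dg algebra $R$, the same formulas define a semiorthogonal decomposition
of $D(R,A)$ into $D(R,B)$ and $D(R,C)$.
\end{proposition}

\begin{proof}
The two adjunctions exist with coefficients in $R$, and their units and counits
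commute with forgetting $R$. Forgetting $R$ detects isomorphisms. So $j_!$ and $i_*$
remain fully faithful, and $j^*i_*=0$ and $i^*j_!=0$. Let $M'$ be the cone of the
counit $\Gamma M\to M$. The maps $M'\to\Lambda M'\leftarrow\Lambda M$ are invertible
after forgetting $R$, so they are invertible. This gives the triangle
$\Gamma M\to M\to\Lambda M\to$.
\end{proof}

Put
\[
X^\vee=\RHom_A(X,A),\qquad Y^\vee=\RHom_B(Y,B),\qquad E=\Hom_B^\bullet(Y,Y).
\]
Here $E$ is a dg algebra, and the left action on $Y$ gives a homomorphism $A\to E$.
The counit of $(i^*,i_*)$, evaluated at $B$ and at $Y$, gives isomorphisms
\begin{equation}\label{counit}
Y^\vee\otimes_AY\cong B\ \text{ in }D(B,B),\qquad E\otimes_AY\cong Y\ \text{ in }D(E,B).
\end{equation}

\begin{lemma}\label{three}
There are an object $\Theta\in D(E,C)$ and triangles
\begin{align}
X^\vee\otimes_CX&\to A\to E\to &&\text{in }D(A,A),\label{t1}\\
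Y\otimes_BY^\vee&\to E\to\Theta\otimes_CX\to &&\text{in }D(E,A).\label{t2}
\end{align}
\end{lemma}

\begin{proof}
The first triangle is $\Gamma A\to A\to\Lambda A\to$ with coefficients in $A$.
Let $K$ be the cone of the composition map $Y\otimes_BY^\vee\to E$. By
\eqref{counit}, applying $-\otimes_AY$ turns this map into the identity of $Y$.
Hence $i^*K=0$. Proposition~\ref{coeff} with $R=E$ gives $K\cong\Theta\otimes_CX$,
where $\Theta=j^*K$.
\end{proof}

\begin{lemma}\label{left}
For every algebra $R$, the functor $Y\otimes_B-\colon D(B,R)\to D(A,R)$ is fully faithful.
\end{lemma}

\begin{proof}
A semifree resolution of the right $A$-complex $Y^\vee$ is a filtered union of finite
semifree subcomplexes $P$. The class $1\in H^0(Y^\vee\otimes_AY)=B$ comes from some
$P\otimes_AY$. So $B$ is a retract of $P\otimes_AY$, and $B\in\thick(Y)$ in $D(B)$.

Let $N$ be a complex of left $B$-modules. For $v\in D(B)$ consider the natural map
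\[
v\otimes_BN\longrightarrow\RHom_{E^{\op}}(\RHom_B(v,Y),Y\otimes_BN).
\]
It is invertible for $v=Y$, hence for $v=B$. Together with $E\otimes_AY\cong Y$, this gives
\[
N\cong\RHom_{E^{\op}}(Y,Y\otimes_BN)\cong\RHom_{A^{\op}}(Y,Y\otimes_BN).
\]
So the unit of the adjunction is invertible. It remains so with coefficients in $R$.
\end{proof}

\begin{corollary}\label{cohom}
Let $E'=\RHom_{C^{\op}}(X,X)$. Let $W_1,W_2,W_3\in D(A,A)$ be the fibres of the maps
from $A$ to $E$, $E'$ and $E\oplus E'$. There are triangles
\begin{align*}
\HH(A,W_1)&\to\HH(A,A)\to\HH(B,B)\to,\\
\HH(A,W_2)&\to\HH(A,A)\to\HH(C,C)\to,\\
\HH(A,W_3)&\to\HH(A,A)\to\HH(B,B)\oplus\HH(C,C)\to,
\end{align*}
whose second maps induce homomorphisms of graded rings.
\end{corollary}

\begin{proof}
By \eqref{adj}, Lemma~\ref{left} and Proposition~\ref{coeff}, we have
$\HH(A,E)\cong\HH(B,B)$ and $\HH(A,E')\cong\HH(C,C)$. This gives the triangles.
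The resulting maps $\phi,\psi$ on cohomology are characterized by
$f\otimes_AY=Y\otimes_B\phi(f)$ and $X\otimes_Af=\psi(f)\otimes_CX$.
Hence they preserve composition and units.
\end{proof}

\section{Amplitude estimates and global dimension}

In Sections 3--5 the decomposition is bounded. Shift $X$ and $Y$ so that
$\sup X=\sup Y=0$. Then $\inf X=-x$ and $\inf Y=-y$. The functors $j_!,i^*$ preserve
$D^{\le0}$, and $j^*,i_*$ preserve $D^{\ge0}$. Define the following elements of
$\mathbb N\cup\{\infty\}$:
\[
\alpha=\fd({}_CX),\qquad \beta=\pd(Y_B),\qquad p=\pd(X_A),\qquad r=\fd({}_AY).
\]
They control the four functors in the other direction:
\[
j_!D^{\ge0}\subset D^{\ge-\alpha},\quad i_*D^{\le0}\subset D^{\le\beta},\quad
j^*D^{\le0}\subset D^{\le p},\quad i^*D^{\ge0}\subset D^{\ge-r}.
\]
In a recollement, $p$ and $\beta$ are finite by compactness. The next lemma is our
substitute for this.

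\begin{lemma}\label{amp}
\begin{enumerate}
\item[\rm(a)] If $\alpha,\beta$ are finite, then $p,r\le\alpha+\beta+1$.
\item[\rm(b)] If $p,r$ are finite, then $\alpha\le p+\max(r-1,0)$ and
$\beta\le r+\max(p-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be an $A$-module. We have $\Gamma M\in D^{\ge-\alpha}$ and
$\Lambda M\in D^{\le\beta}$. The triangle $\Gamma M\to M\to\Lambda M\to$ then gives
$\Gamma M\in D^{\le\beta+1}$ and $\Lambda M\in D^{\ge-\alpha-1}$.
Put $n=\alpha+\beta+2$.

The functor $j_!$ sends $j^*M\to\tau^{\ge n}j^*M$ to a map from an object of
$D^{\le\beta+1}$ to an object of $D^{\ge\beta+2}$, which is zero. Since $j_!$ is
faithful, the truncation map is zero. So $\tau^{\ge n}j^*M=0$, and $p\le n-1$.
Similarly, $i_*$ sends $\tau^{\le-n}i^*M\to i^*M$ to a map from $D^{\le-\alpha-2}$ to
$D^{\ge-\alpha-1}$. So $\tau^{\le-n}i^*M=0$, and $r\le n-1$.

(b) Put $r'=\max(r-1,0)$ and $p'=\max(p-1,0)$. We have
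$\Lambda D^{\ge0}\subset D^{\ge-r}$ and $\Gamma D^{\le0}\subset D^{\le p}$. Hence
$\Gamma D^{\ge0}\subset D^{\ge-r'}$ and $\Lambda D^{\le0}\subset D^{\le p'}$.

Let $u$ be a $C$-module and $M=j_!u$. The map $j^*\tau^{\le-p-1}M\to j^*M=u$ is zero,
because its source lies in $D^{\le-1}$. So $u$ is a retract of $j^*\tau^{\ge-p}M$.
Thus $j_!u$ is a retract of $\Gamma\tau^{\ge-p}M\in D^{\ge-p-r'}$.

Let $v$ be a $B$-module and $M=i_*v$. The map $v=i^*M\to i^*\tau^{\ge r+1}M$ is zero,
because its target lies in $D^{\ge1}$. So $v$ is a retract of $i^*\tau^{\le r}M$.
Thus $i_*v$ is a retract of $\Lambda\tau^{\le r}M\in D^{\le r+p'}$.
\end{proof}

Suppose that $\gl B\le b$ and $\gl C\le c$, with $b,c$ finite. Lemma~\ref{amp}(a) gives
\begin{equation}\label{up}
\alpha\le c+x,\qquad\beta\le b+y,\qquad p,r\le b+c+x+y+1.
\end{equation}
Suppose instead that $\gl A\le a$, with $1\le a<\infty$. Lemma~\ref{amp}(b) gives
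\begin{equation}\label{down}
p\le a+x,\qquad r\le a+y,\qquad\alpha,\beta\le2a+x+y-1.
\end{equation}

\begin{lemma}\label{proj}
Suppose that $\gl C\le c$ and that $c,p,\beta$ are finite. Then
$\pd_A(i_*v)\le c+p+1$ for every projective $B$-module $v$. In particular,
$\pd(Y^\vee_A)\le c+p+1$.
\end{lemma}

\begin{proof}
For any $A$-module $M$, the complex $j^*M$ has cohomology in degrees $[0,p]$.
So $\pd_Cj^*M\le c$, and
\begin{equation}\label{gamma}
\pd_A\Gamma M\le c+p.
\end{equation}
Hence $\pd_A\Lambda P\le c+p+1$ for every projective $A$-module $P$.

Resolve $i_*v$ by a complex $P^\bullet$ of projectives in degrees $\le\beta$. Since
$v$ is projective and $i^*\sigma^{\le-1}P^\bullet\in D^{\le-1}$, the map
$v=i^*P^\bullet\to i^*\sigma^{\le-1}P^\bullet$ is zero. Thus $v$ is a retract of
$i^*\sigma^{\ge0}P^\bullet$, and $i_*v$ is a retract of $\Lambda\sigma^{\ge0}P^\bullet$.
The latter is an iterated extension of the objects $(\Lambda P^n)[-n]$ for
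$0\le n\le\beta$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
Let $b=\gl B$ and $c=\gl C$ be finite, and let $M$ be an $A$-module. Then $i^*M$ is
isomorphic to a complex of projectives in degrees $[-b-r,0]$. By Lemma~\ref{proj},
$\pd\Lambda M\le b+r+c+p+1$. With \eqref{gamma} and \eqref{up}, this gives
\[
\pd M\le b+c+1+p+r\le3(b+c+1)+2(x+y).
\]

For the converse we argue as in \cite{CX,Qin}. Let $\gl A\le a$. The fully faithful
functors $i_*$ and $j_!$ send modules to complexes with cohomology in $[0,\beta]$ and
$[-\alpha,0]$ respectively. Computing $\Ext$ groups in $D(A)$ gives $\gl B\le a+\beta$
and $\gl C\le a+\alpha$. Now apply \eqref{down}.
\end{proof}

\section{From the factors to the middle algebra}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
We may assume that $b=\hd B$ and $c=\hd C$ are finite. Put $s=b+c+x+y+1$.
By \eqref{up}, $p\le s$ and $\beta\le b+y$. The complex $Y^\vee$ has cohomology in
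$[0,\beta]$. The left global dimensions of $C$ and $B$ are at most $c$ and $b$, so
\begin{equation}\label{leftpd}
\pd({}_CX)\le c+x,\qquad\pd({}_BY^\vee)\le b.
\end{equation}
Consider the endofunctors of $D(A,A)$ given by
\[
T(M)=\RHom_{C^{\op}}(X,X\otimes_AM),\qquad
T'(M)=\RHom_{B^{\op}}(Y^\vee,Y^\vee\otimes_AM).
\]
Let $M_0$ be an $A$-bimodule in degree $0$. Complete the adjunction units to triangles
\[
M_1\xrightarrow{h_1}M_0\to TM_0\to,\qquad
M_2\xrightarrow{h_2}M_1\to T'M_1\to,\qquad
M_3\xrightarrow{h_3}M_2\to TM_2\to.
\]
A left adjoint sends the unit to a split monomorphism. Therefore
\[
X\otimes_Ah_1=0,\qquad Y^\vee\otimes_Ah_2=0,\qquad X\otimes_Ah_3=0.
\]

\emph{Step 1: $h_1h_2h_3=0$.}
Since $(\Theta\otimes_CX)\otimes_Ah_3=0$, triangle \eqref{t2} shows that
$E\otimes_Ah_3$ factors through $Y\otimes_BY^\vee\otimes_AM_2\to E\otimes_AM_2$.
Since $Y^\vee\otimes_Ah_2=0$, naturality gives $E\otimes_A(h_2h_3)=0$.
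Triangle \eqref{t1} now shows that $h_2h_3$ factors through
$X^\vee\otimes_CX\otimes_AM_1\to M_1$. Since $X\otimes_Ah_1=0$, naturality gives
$h_1h_2h_3=0$.

\emph{Step 2: degree estimates.}
Using \eqref{leftpd} and the defining triangles, we obtain in turn
\[
\sup M_1\le c+x+1,\qquad \sup(Y^\vee\otimes_AM_1)\le s,\qquad \sup M_2\le s+b+1.
\]
By \eqref{adj},
\begin{align*}
\HH(A,TM)&\cong\HH(C,\RHom_A(X,X\otimes_AM)),\\
\HH(A,T'M)&\cong\HH(B,\RHom_A(Y^\vee,Y^\vee\otimes_AM)).
\end{align*}
Using Lemma~\ref{proj} for the middle line, we get
\begin{align*}
\sup\HH(A,TM_0)&\le c+p,\\
\sup\HH(A,T'M_1)&\le b+(c+p+1)+s,\\
\sup\HH(A,TM_2)&\le c+p+(s+b+1).
\end{align*}
All three numbers are at most $b+c+1+2s$. So for $n>b+c+1+2s$, each $h_i$ induces a
surjection on $H^n\HH(A,-)$. Their composite is zero by Step~1. Hence
$\Ext^n_{A^e}(A,M_0)=0$. As $M_0$ was arbitrary,
\[
\hd A\le b+c+1+2s=3(b+c+1)+2(x+y).\qedhere
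\]
\end{proof}

\section{From the middle algebra to the factors}

Assume that $\hd A\le a$ with $1\le a<\infty$, so that \eqref{down} holds.
Let $N$ be a $B$-bimodule and $N'$ a $C$-bimodule. Lemma~\ref{left},
Proposition~\ref{coeff} and \eqref{adj} give
\begin{align*}
\HH(B,N)&\cong\RHom_{A^{\op}\otimes_k B}(Y,Y\otimes_BN)\cong\HH(A,\RHom_B(Y,Y\otimes_BN)),\\
\HH(C,N')&\cong\RHom_{C^{\op}\otimes_k A}(X,N'\otimes_CX)
\cong\HH(A,\RHom_{C^{\op}}(X,N'\otimes_CX)).
\end{align*}
Therefore
\begin{equation}\label{outer}
\hd B\le a+\beta,\qquad\hd C\le a+\pd({}_CX).
\end{equation}
So far we control only the \emph{flat} dimension of ${}_CX$. Over an arbitrary
algebra this does not bound the projective dimension. The next proof gets around
this by using the $E$-linearity of triangle \eqref{t2}.

\begin{proposition}\label{key}
We have $\pd({}_CX)\le a+\alpha+p+1$. For a recollement, $\pd({}_CX)\le a+y+p-1$.
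\end{proposition}

\begin{proof}
Put $J=X\otimes_AX^\vee$ and $Q=X\otimes_A\Theta$, objects of $D(C,C)$.
Since $X\otimes_AY=0$, triangle \eqref{t2} gives an isomorphism
\begin{equation}\label{XE}
X\otimes_AE\xrightarrow{\ \sim\ }Q\otimes_CX.
\end{equation}
Applying $X\otimes_A-$ to \eqref{t1} thus gives a triangle
$J\otimes_CX\to X\to Q\otimes_CX\to$ in $D(C,A)$. Applying $j^*$ gives a triangle
\begin{equation}\label{JQ}
J\to C\to Q\to\qquad\text{in }D(C,C).
\end{equation}

Resolve ${}_CX$ by a complex $P^\bullet$ of projective left modules in degrees $\le0$.
Let $\Omega\subset P^{-\alpha}$ be the image of $P^{-\alpha-1}$. Since
$\fd({}_CX)=\alpha$, the complex $P^\bullet$ is exact in degrees below $-\alpha$, and
$F=P^{-\alpha}/\Omega$ is flat. Hence $\Omega$ is flat too. Let
\[
\pi\colon X\to X':=\sigma^{\le-\alpha-1}P^\bullet\cong\Omega[\alpha+1]
\]
be the projection in $D(C^{\op})$.

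\emph{Claim: $\pi$ factors through $J\otimes_CX'\to X'$.}
The map $\pi$ factors through the connecting map $F[\alpha]\to\Omega[\alpha+1]$.
By flatness, the map $H^*(\Theta\otimes_CP^{-\alpha})\to H^*(\Theta\otimes_CF)$ is
$H^*(\Theta)\otimes_CP^{-\alpha}\to H^*(\Theta)\otimes_CF$, which is onto.
So $\Theta\otimes_C\pi$ is zero on cohomology.

A morphism out of $E$ in $D(E^{\op})$ is determined by the image of $1\in H^0E$.
Hence the composite
\[
E\to\Theta\otimes_CX\xrightarrow{\Theta\otimes\pi}\Theta\otimes_CX'
\]
is zero in $D(E^{\op})$, and so in $D(A^{\op})$. Apply $X\otimes_A-$ and use
\eqref{XE}. We obtain $Q\otimes_C\pi=0$ in $D(C^{\op})$. By naturality, the
composite $X\to X'\to Q\otimes_CX'$ is zero. The claim follows from \eqref{JQ}.

Let $N$ be a left $C$-module, and let $f\colon X\to N[n]$ be a morphism with
$n>a+\alpha+p+1$. Its restriction to $\sigma^{\ge-\alpha}P^\bullet$ is zero, so
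$f=g\pi$ for some $g\colon X'\to N[n]$. The complex $X^\vee$ has cohomology in
$[0,p]$ and $\Omega$ is flat. So $X^\vee\otimes_CX'$ is bounded and lies in
$D^{\ge-\alpha-1}$. Its projective dimension over $A^{\op}$ is therefore at most
$a+\alpha+1$. Also $\sup(X^\vee\otimes_CN)\le p$. Hence $X^\vee\otimes_Cg=0$, and so
$J\otimes_Cg=0$. By naturality, the composite $J\otimes_CX'\to X'\to N[n]$ is zero.
The claim now gives $f=0$. This proves the first bound.

For a recollement, $\V$ is closed under coproducts. Since $E_A=\Lambda A\in\V$, we get
$X\otimes_AE\in\V$. By \eqref{XE} this object also lies in $\U$, so it is zero.
Thus $Q=0$ and $J\cong C$. Consequently $X^\vee\otimes_C-$ is faithful.
The complex $E$ has cohomology in $[-y,\beta]$, so $\pd({}_AE)\le a+y$.
By \eqref{t1}, the left $A$-complex $X^\vee\otimes_CX$ has projective dimension at most
$a+y-1$. So for $n>a+y-1+p$, every $f\colon X\to N[n]$ satisfies
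$X^\vee\otimes_Cf=0$, and hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
Combine \eqref{outer}, Proposition~\ref{key} and \eqref{down}. This gives
$\hd B\le a+\beta\le3a+x+y-1$ and $\hd C\le2a+\alpha+p+1\le5a+2x+y$.
For a recollement it gives $\hd C\le2a+y+p-1\le3a+x+y-1$.
\end{proof}

\section{Sharpness}

All algebras in this section are given by finite acyclic quivers with admissible
relations. For them $\hd=\gl<\infty$ \cite[1.5]{Hap}. We write $D^b(A)$ for the
bounded derived category of finite-dimensional modules, $(-)^*$ for the $k$-dual,
and $\nu=-\otimes_AA^*$ for the Serre functor. The simple, indecomposable projective
and indecomposable injective modules are $S_i,P_i,I_i$.

Suppose that $X,T\in D^b(A)$ satisfy
\begin{equation}\label{pair}
\begin{gathered}
\Hom(X,X[n])=0=\Hom(T,T[n])\quad(n\ne0),\\
\Hom^*(X,T)=0,\qquad\thick(X\oplus T)=D^b(A).
\end{gathered}
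\end{equation}
Then $\Loc X$ and $\Loc T$ form a recollement with $C=\End X$, $B=\End T$ and
$j_!C=X$; see \cite[Proposition 1]{Han}. Composing with the autoequivalence
$\nu^{-1}$ of $D(B)$, we arrange that $i_*(B^*)=T$. Then
$H^nT=\Hom(i^*A,B^*[n])=H^{-n}(i^*A)^*$. So the two amplitudes of the recollement are
$\amp X$ and $\amp T$.

\subsection*{Linear quivers}

Fix $1=\varphi_0<\varphi_1<\dots<\varphi_{l+1}=n$ and put
$\Phi=\{\varphi_1,\dots,\varphi_l\}$. Let $L$ be the path algebra of
$1\to2\to\dots\to n$ modulo the paths $i-1\to i\to i+1$ with $i\notin\Phi$.
It is determined by its sequence of \emph{gaps} $\varphi_{j+1}-\varphi_j$.
For $\Phi=\emptyset$ we call this algebra $N_n$, and we put $N_1=k$.

For $i<n$, the module $P_i$ is uniserial with factors $S_i,\dots,S_{i'}$, where $i'$
is the least vertex greater than $i$ and outside $\Phi$. Moreover $P_n=S_n$.
For $\varphi_j\le i<\varphi_{j+1}$, the minimal projective resolution of $S_i$ is
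\begin{equation}\label{res}
0\to P_{\varphi_{j+1}}\to\dots\to P_{i+1}\to P_i\to S_i\to0.
\end{equation}
So $\hd L$ is the largest gap. In particular $\hd N_n=n-1$.

\begin{lemma}\label{orbit}
For $0\le t\le l$, put
\[
M^{(t)}=\bigoplus_{i\notin\Phi}P_i\ \oplus\bigoplus_{0\le j<t}S_{\varphi_j}[\varphi_j-1].
\]
Then $\Hom^*(M^{(t)},M^{(t)})\cong N_{n-l+t}$, concentrated in degree $0$.
The category $\thick M^{(t)}$ is generated by the $P_i$ with
$i\notin\{\varphi_{t+1},\dots,\varphi_l\}$. In particular $M^{(l)}$ is a tilting complex.
\end{lemma}

\begin{proof}
For $1<i\notin\Phi$, the module $\nu P_i=I_i$ is the projective at the preceding
vertex outside $\Phi$. Also $\nu P_1=S_1$. Applying $\nu$ to \eqref{res} shows that
$\nu S_{\varphi_j}$ is the complex $I_{\varphi_{j+1}}\to\dots\to I_{\varphi_j}$.
Each differential has the socle as its kernel. The last is onto, and the others have
the socle of their target as image. Thus
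$\nu S_{\varphi_j}=S_{\varphi_{j+1}}[\varphi_{j+1}-\varphi_j]$.

Put $M_i=\nu^iP_n$. Then $M_0,\dots,M_{n-l-1}$ are the $P_i$ with $i\notin\Phi$, and
$M_{n-l+j}=S_{\varphi_j}[\varphi_j-1]$ for $0\le j\le l$. Among $M_0,\dots,M_n$, the
factor $S_n$ occurs only in $M_0$ and $M_1$, once in each and in degree $0$.
Let $0\le i,j<n$. If $i\le j$, then $\Hom^*(M_i,M_j)=\Hom^*(P_n,M_{j-i})$. This is $k$
in degree $0$ for $j-i\le1$, and zero otherwise. If $i>j$, then $\Hom^*(M_i,M_j)$ is
dual to $\Hom^*(M_j,M_{i+1})=\Hom^*(P_n,M_{i+1-j})=0$.
Since $M^{(t)}=M_0\oplus\dots\oplus M_{n-l+t-1}$, the first assertion follows.
The second follows from \eqref{res} by induction on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $A=L$ have gaps
\[
\underbrace{1,\dots,1}_{x},\ a,\ a,\ \underbrace{2,\dots,2}_{y},\ a.
\]
Then $\hd A=a$, $n=3a+x+2y+1$ and $l=x+y+2$. Take $X=M^{(x+1)}$. It has amplitude $x$,
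and $C=\End X=N_{3a+x+y}$. So $\hd C=3a+x+y-1$.

For $0\le i\le y$ put $Z_i=S_{\varphi_{x+2+i}}[i]$. By Lemma~\ref{orbit} and
\eqref{res}, $\Hom^*(X,Z_i)=0$, and $X$ and the $Z_i$ together generate $D^b(A)$.
By \eqref{res}, the graded endomorphism algebra of $\bigoplus Z_i$ has a basis
consisting of the identities and one morphism $Z_i\to Z_{i+1}[1]$ for each $i<y$.
This is the $\Ext$ algebra of the simple modules over the path algebra $H$ of a
linear quiver with $y+1$ vertices. A strictly unital minimal $A_\infty$-structure on
it over $k^{y+1}$ has no higher products, since these would take values in degree $2$.
Hence there is an equivalence $D^b(H)\simeq\thick(\bigoplus Z_i)$ sending the simple
modules to the $Z_i$.

Let $T$ be the image of $H$. It is an iterated extension of the $Z_i$, so
$\amp T\le y$. The pair $(X,T)$ satisfies \eqref{pair}, and Theorem~\ref{A}(2) forces
$\amp T=y$. This gives the example for $C$. The pair $(T^*,X^*)$ over $A^{\op}$ also
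satisfies \eqref{pair}, with the two factors and the two amplitudes exchanged.
This gives the example for $B$.
\end{proof}

\begin{lemma}\label{tilt}
Let $d\ge1$ and $z\ge0$, or let $d=z=0$. There are tilting complexes of the following
kinds whose endomorphism algebras have Hochschild dimension $d$:
\begin{enumerate}
\item[\rm(a)] one over $N_{2d+z+1}$ with cohomology in degrees $[0,z]$;
\item[\rm(b)] one over $N_{d+z+1}$ consisting of projectives in degrees $[0,z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d=z=0$ is trivial. Otherwise let $L$ have $z$ gaps equal to $1$, followed by
two gaps $d$ in case (a) and one gap $d$ in case (b). Then $\hd L=d$. Put $M=M^{(l)}$.
By Lemma~\ref{orbit}, $F=\RHom_L(M,-)\colon D^b(L)\to D^b(N_n)$ is an equivalence.

In case (a), $M$ has cohomology in $[-z,0]$, so $F(L^*)=M^*$ is as required.
In case (b), \eqref{res} shows that $M$ is a complex of projectives in degrees
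$[-z,0]$. So $\sup F(L)\le z$. For a module $W$ and $m>0$ we have
$\Hom(F(L),W[m])=H^m(W\otimes_{N_n}M)=0$. Thus $\pd F(L)\le0$, and $F(L)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Put
\[
\rho_1=c+x+1,\quad\rho_2=2b+y+1,\quad\rho_3=2c+x+1,\quad\rho_4=b+y+1,
\]
and $n_j=\rho_1+\dots+\rho_j$. Let $A=N_{n_4}$. Then
$\hd A=n_4-1=3(b+c+1)+2(x+y)$. Consider the subcategories
\begin{align*}
\mathcal D_1&=\thick(P_1,\dots,P_{n_1}),&\mathcal D_2&=\thick(S_{n_1+1},\dots,S_{n_2}),\\
\mathcal D_3&=\thick(S_{n_2+1},\dots,S_{n_3}),&\mathcal D_4&=\thick(P_{n_3},\dots,P_{n_4-1}).
\end{align*}
For $i<n_4$, the module $P_i=I_{i+1}$ has factors $S_i,S_{i+1}$. So the four
subcategories together generate all simple modules. Moreover $\Hom^*(P_i,-)$ detects
the factor $S_i$ in cohomology, $\Hom^*(-,P_i)$ detects $S_{i+1}$, and
$\Ext^*(S_i,S_j)=0$ for $i>j$. It follows that, for $i\ne j$,
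\[
\Hom^*(\mathcal D_i,\mathcal D_j)=0\quad\text{unless }(i,j)\in\{(2,1),(2,3),(4,3)\}.
\]

Each $\mathcal D_j$ is equivalent to $D^b(N_{\rho_j})$. For $j=1,4$ the equivalence sends
projective $N_{\rho_j}$-modules to projective $A$-modules. For $j=2,3$ it is the exact
restriction functor along $A\to N_{\rho_j}$, which is fully faithful by \eqref{res}.
So Lemma~\ref{tilt} gives tilting objects $T_j$ of $\mathcal D_j$ with the following
properties. For $j=1,3$ the cohomology lies in $[0,x]$ and $\hd\End T_j=c$.
For $j=2,4$ it lies in $[0,y]$ and $\hd\End T_j=b$.

Then $X=T_1\oplus T_3$ and $T=T_2\oplus T_4$ satisfy \eqref{pair}, with $\hd C=c$ and
$\hd B=b$. Their amplitudes are at most $x$ and $y$, and Theorem~\ref{A}(1) forces
equality.
\end{proof}

\section{Proof of Theorem \ref{C}}

The algebra $\Sigma$ is an increasing union of separable subalgebras
$\Sigma_n\cong k^n$. As a bimodule it is the sequential colimit of the projective
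bimodules $\Sigma\otimes_{\Sigma_n}\Sigma$. The telescope resolution gives
$\hd\Sigma\le1$.

\subsection*{One block}

In $D^b(N_{2m})$ put $R_0=0$ and $R_i=S_i[i]$. For $i,j\ge1$, the resolution
\eqref{res} shows that $\Hom^*(R_i,R_j)$ is $k$ in degree $0$ if $i\le j$, and zero
otherwise. Composites of these nonzero maps are nonzero. For $0\le s<t\le2m$ let
$R_{s,t}=\cone(R_s\to R_t)$, using a nonzero map when $s>0$.

Then $\Hom^*(R_i,R_{s,t})$ is $k$ for $s<i\le t$ and zero otherwise. The transition
maps between the nonzero spaces are bijective. Hence $\Hom^*(R_{s',t'},R_{s,t})$ is
one-dimensional if exactly one of $s',t'$ lies in the interval $(s,t]$, and zero
otherwise. Put
\[
X_i=R_{i,\,2m+1-i}[-i-1]\quad(1\le i\le m),\qquad Z_j=R_{2m-j,\,j}[-j]\quad(m<j\le2m).
\]
The rule just stated gives
\[
\Hom^*(X_i,X_{i'})=\delta_{ii'}k,\qquad\Hom^*(Z_j,Z_{j'})=\delta_{jj'}k,\qquad
\Hom^*(X_i,Z_j)=0.
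\]
The objects $Z_{2m},X_1,Z_{2m-1},X_2,\dots$ successively generate
$R_{2m},R_1,R_{2m-1},R_2,\dots$. So the coproducts of shifts of the $X_i$, and the
coproducts of shifts of the $Z_j$, form a semiorthogonal decomposition of $D(N_{2m})$.

Call the vertices $1,\dots,m$ \emph{low} and the others \emph{high}. The cohomology of
$X_i$ has exactly one composition factor at a low vertex, namely $S_i$ in degree $0$.
That of $Z_j$ has exactly one at a high vertex, namely $S_j$ in degree $0$.
So nonzero maps $P_i\to X_i$ and $P_j\to Z_j$ induce isomorphisms
\begin{equation}\label{approx}
\Hom^*(X_i,X_{i'})\cong\Hom^*(P_i,X_{i'}),\qquad
\Hom^*(Z_j,Z_{j'})\cong\Hom^*(P_j,Z_{j'}).
\end{equation}

\subsection*{Assembling the blocks}

Choose integers $m_n\ge1$ for $n\ge1$. Let $A_n=N_{2m_n}$, with the decomposition
$(\U_n,\V_n)$ just constructed. In $\prod A_n$, let $z_n$ be the identity of $A_n$, let
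$e$ be the idempotent given by all low vertices, and let $f=1-e$. Define
\[
I=\bigoplus_nA_n,\qquad A=I\oplus ke\oplus kf\ \subset\ \prod_nA_n.
\]
The $z_n$ are central, so each $D(A_n)$ is a direct factor of $D(A)$. The quotient
$\bar A=A/I=k\times k$ is flat over $A$. If $Mz_n=0$ for all $n$, then
$M\cong M\otimes_A\bar A$. From now on $i$ and $j$ run over the low and the high
vertices of all blocks.

Let $X$ be the homotopy pushout of $eA\leftarrow eI=\bigoplus P_i\to\bigoplus X_i$.
There are triangles
\begin{equation}\label{push}
\bigoplus X_i\to X\to e\bar A\to,\qquad eA\to X\to\bigoplus\cone(P_i\to X_i)\to.
\end{equation}
Put $\U=\Loc X$ and $\V=\U^\perp$. By the first triangle, $\U z_n=\U_n$, so that
$\V z_n=\V_n$. The same triangle gives $X\otimes_A\bar A=e\bar A$, and hence
\begin{equation}\label{infty}
(M\otimes_A\bar A)f=0\qquad\text{for all }M\in\U.
\end{equation}

\emph{The category $\U$.}
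By the second triangle in \eqref{push} and by \eqref{approx}, we have
$\Hom^*(X,M)=H^*(Me)$ for $M\in\U$. Thus $X$ is compact in $\U$. By the first triangle,
$\Hom^*(X,X)=H^*(Xe)$ lies in degree $0$. It has a basis consisting of the identity and
the orthogonal projections onto the summands $X_i$. So $\End X\cong\Sigma$.
As in Lemma~\ref{standard}, $-\otimes_\Sigma X$ is an equivalence $D(\Sigma)\to\U$.
This functor has a right adjoint defined on $D(A)$, so $(\U,\V)$ is a semiorthogonal
decomposition. Let $\Gamma,\Lambda$ be its projections.

\emph{The category $\V$.}
If $Mz_n\in\V_n$ for all $n$, then $(\Gamma M)z_n=0$ for all $n$. By \eqref{infty},
$(\Gamma M)f=0$. Hence
\begin{equation}\label{star}
Mf\cong(\Lambda M)f\qquad\text{whenever }Mz_n\in\V_n\text{ for all }n.
\end{equation}
Put $Z=\Lambda(fA)$, so that $\Hom^*(Z,v)=H^*(vf)$ for $v\in\V$. Applying \eqref{star}
to direct sums of objects of $\V$ shows that $Z$ is compact in $\V$.

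Suppose that $v\in\V$ and $vf=0$. Each $vz_n$ is a sum of shifts of objects $Z_j$, and
$Z_jf\ne0$, so $vz_n=0$. Thus $v$ is a complex of $\bar A$-modules, and
$H^*(ve)=\Hom^*_{D(\bar A)}(X\otimes_A\bar A,v)=\Hom^*(X,v)=0$. So $v=0$, and $Z$
generates $\V$.

By \eqref{approx}, the fibres of the maps $P_j\to Z_j$ lie in $\U$. So applying
$\Lambda$ to $fI\to fA\to f\bar A\to$ gives a triangle
$\Lambda(\bigoplus Z_j)\to Z\to\Lambda(f\bar A)\to$. By \eqref{star},
$\Hom^*(Z,Z)=H^*(Zf)$ lies in degree $0$. It has a basis consisting of the identity and
the projections onto the summands $Z_j$. Hence $\End Z\cong\Sigma$, and
$\V\simeq D(\Sigma)$ as in Lemma~\ref{standard}.

We have obtained a decomposition of $D(A)$ with factors $\Sigma,\Sigma$ for every
sequence $(m_n)$.

\subsection*{Choice of the blocks}

For (2), take $m_n=n$. Then $A$ has direct factors $A_n$ of global dimension $2n-1$.
So $\gl A=\hd A=\infty$.

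For (1), take $m_n=2$ for all $n$. Then $X$ is bounded by \eqref{push}. We have
$H^*(i^*A)=H^*((\Lambda A)f)$ and $\Lambda I=\Lambda(\bigoplus\Lambda A_n)$.
By \eqref{star}, $(\Lambda A)f$ is an extension of $\bar Af$ by
$\bigoplus(\Lambda A_n)f$. The summands are copies of one bounded complex.
So the decomposition is bounded.

If it were the upper half of a recollement, $X$ would be compact in $D(A)$.
By \eqref{push}, $\bigoplus\cone(P_i\to X_i)$ would then be compact. This is impossible,
because the summand at the first vertex of every block is nonzero.
If it were the lower half of a recollement, $\U$ would be closed under products.
But $X_if\ne0$ for every $i$, and these complexes are uniformly bounded.
So the cohomology of $(\prod X_i)f$ has elements with nonzero components in infinitely
many blocks. These survive after tensoring with $\bar A$. By \eqref{infty},
$\prod X_i\notin\U$. \qed

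\end{document}
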